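\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\parallel}
\newcommand{\pe}{\perp}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Geometric control up to the incompressible limit]{Geometric control of elastic waves, uniformly up to the incompressible limit}
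\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lam\'e system in a smooth bounded domain with clamped boundary. We prove that the geometric control condition of the scalar wave equation implies interior and boundary observability, in the geometric time, for all materials that are close enough to incompressible. The constants are uniform up to the limit, which is the hyperbolic Stokes system. The condition is sharp. For every fixed compressible material there is a geometry in which it does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Consider a homogeneous isotropic elastic body which occupies a smooth, bounded, connected open set $\Omega\subset\R^d$, $d\ge2$, and is clamped along $\dO$. Normalize the density and the shear modulus to $1$, and put $\ep=(\lambda+2)^{-1/2}\in(0,1)$, where $\lambda$ is the first Lam\'e parameter. In terms of the displacement $u$ and the pressure $p$, the Lam\'e system reads
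\begin{equation}\label{Lame}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+(1-\ep^2)\nabla p=0 &&\text{in }\R\times\Omega,\\
&\dv u=-\ep^2p &&\text{in }\R\times\Omega,\\
&u|_{\dO}=0,\qquad \textstyle\int_\Omega p\,dx=0.
\end{aligned}
\right.
\end{equation}
The parameter $\ep$ is small for rubber and for soft tissue. We also allow $\ep=0$, which gives the hyperbolic Stokes system of J.-L.~Lions \cite{Lions92}. The following facts are classical.
\begin{itemize}
\item The energy $E[u]=\int_\Omega\big(|\partial_tu|^2+|\nabla u|^2+\ep^2(1-\ep^2)|p|^2\big)dx$ is conserved.
\item The traction on $\dO$ is $(\partial_\nu u)_\pa-p\nu$, where $\nu$ is the outward normal and $\pa$ denotes the tangential part.
\item Shear waves have speed $1$ and pressure waves have speed $1/\ep$. They exchange energy at the boundary when the sine of the angle between the shear ray and the normal is at most $\ep$.
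\end{itemize}

We first recall the situation for the scalar wave equation. By a \emph{ray} we mean a generalized billiard trajectory of speed one in $\ov\Omega$, in the sense of Melrose and Sj\"ostrand \cite{MS}. A relatively open set $\omega\subset\ov\Omega$ \emph{observes} a ray if the ray meets it. An open set $\Gamma\subset\dO$ observes a ray if the ray passes through a nondiffractive point over $\Gamma$; see Section~\ref{geom}. Either region satisfies the \emph{geometric control condition} (GCC) in time $T_0$ if it observes every ray of length $T_0$.

\begin{theorem}[Bardos--Lebeau--Rauch \cite{BLR}; see also \cite{BDLR}]
If $\omega$, respectively $\Gamma$, satisfies GCC in time $T_0$ and $T>T_0$, then the energy of a solution $w$ of the Dirichlet wave equation is at most $C\int_0^T\!\int_\omega|\partial_tw|^2$, respectively $C\int_0^T\!\int_\Gamma|\partial_\nu w|^2$.
\end{theorem}

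For \eqref{Lame}, the multiplier method gives observability from large parts of the boundary or from their neighborhoods; see \cite{Lions88,AK} for $\ep>0$ and \cite{Lions92,Chaves} for $\ep=0$. The microlocal theory for a fixed $\ep>0$ was developed in \cite{BMT,LZ,BL,DR}. It involves paths made of both kinds of rays, and it does not follow the constants as $\ep\to0$. For $\ep=0$, Sun \cite{Sun} proved that the supports of semi-classical measures of Stokes quasi-modes are invariant under the billiard flow, if no line has contact of infinite order with $\dO$. Chaves-Silva and Sun \cite{CS} deduced interior stabilization under GCC, and interior controllability in an unspecified time.

The hyperbolic Stokes system is meant to model materials with a small positive $\ep$. One would therefore like to know whether GCC controls these materials, at a cost that stays bounded as $\ep\to0$. This does not follow from the case $\ep=0$ by perturbation, since for any $\ep>0$ pressure waves can carry all of the energy. Our main results answer the question.

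\begin{theorem}\label{thmint}
Let $\omega$ satisfy GCC in time $T_0$, and let $T>T_0$. There are $\ep_0>0$ and $C$ such that, for every $\ep\in[0,\ep_0]$, every smooth solution of \eqref{Lame} satisfies
\begin{equation}\label{obsint}
E[u]\le C\int_0^T\!\!\int_\omega|\partial_tu|^2dxdt.
\end{equation}
\end{theorem}

\begin{theorem}\label{thmbd}
Let $\Gamma$ satisfy GCC in time $T_0$, and let $T>T_0$. Write $p_\Gamma(t)$ for the mean of $p(t)$ over $\Gamma$. There are $\ep_0>0$ and $C$ such that, for every $\ep\in[0,\ep_0]$, every smooth solution of \eqref{Lame} satisfies
\begin{equation}\label{obsbd}
E[u]\le C\int_0^T\!\!\int_\Gamma\big(|(\partial_\nu u)_\pa|^2+\ep^2|p|^2+|p-p_\Gamma|^2\big)d\sigma dt.
\end{equation}
The same statement holds for the stronger inequality
\begin{equation}\label{obsbd2}
E[u]\le C\int_0^T\!\!\int_\Gamma\big(|(\partial_\nu u)_\pa|^2+\ep^2|p|^2\big)d\sigma dt
\end{equation}
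if and only if no eigenfunction $f$ of the Stokes operator has $\partial_\nu f=0$ on $\Gamma$.
\end{theorem}

The admissible range of $\ep$ can be estimated from the billiard. For $\alpha\in[0,1)$, let $\cC_\alpha$ be the set of unit vectors at points of $\dO$ whose tangential part has length at most $\alpha$. We say that a region satisfies $\mathrm{GCC}(\alpha)$ in time $T_0$ if it observes
\begin{enumerate}
\item[(a)] every ray of length $T_0$;
\item[(b)] every ray of length $T_0/2$ with an end in $\cC_\alpha$;
\item[(c)] every ray of positive length with both ends in $\cC_\alpha$.
\end{enumerate}
A ray that hits the boundary normally retraces its own path. Hence (a) implies (b) and (c) when $\alpha=0$, so $\mathrm{GCC}(0)$ is just GCC. The two theorems above are thus the case $\alpha_*=0$ of the next one.

\begin{theorem}\label{thmgen}
Let $\alpha_*\in[0,1)$ and $D=\operatorname{diam}\Omega$. Suppose that $\omega$, respectively $\Gamma$, satisfies $\mathrm{GCC}(\alpha_*)$ in time $T_0$, and that $T>T_0+2\alpha_*D$. Then the conclusions of Theorem~\ref{thmint}, respectively Theorem~\ref{thmbd}, hold with some $\ep_0\in(\alpha_*,1)$.
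\end{theorem}

The geometric hypothesis is needed, and so is a restriction on $\ep$.

\begin{theorem}\label{thmsharp}
{\rm(1)} Suppose that some ray of length $T$ starts in $\Omega$, meets $\dO$ only transversally, and avoids $\ov\omega$, respectively $\ov\Gamma$. Then \eqref{obsint}, respectively \eqref{obsbd2}, fails for $\ep=0$, and its best constant tends to infinity as $\ep\to0$.

{\rm(2)} For every $d\ge2$ and $\ep\in(0,1)$ there are a smooth convex domain $\Omega$ and a region $\omega$ satisfying GCC for which \eqref{obsint} fails for every $T$.
\end{theorem}

Several remarks are in order. First, we assume nothing about the order of contact. When it is finite, the rays with transversal reflections are dense, so the only gap between Theorem~\ref{thmint} and Theorem~\ref{thmsharp}(1) is the usual one between $\omega$ and $\ov\omega$. Second, the reverse of \eqref{obsbd2} holds uniformly in $\ep$ by Lemma~\ref{hidden}. Thus \eqref{obsint} and \eqref{obsbd2} extend to solutions of finite energy. By duality \cite{Lions88}, \eqref{obsbd} gives exact controllability by displacements of $\Gamma$ that are bounded in $L^2$ uniformly in $\ep$. Under \eqref{obsbd2} their normal part is $O(\ep)$. For $\ep=0$ this is the boundary control problem of \cite{Lions92}, for which we know of no earlier result under GCC. Third, the constants come from compactness and are not explicit. We do not decide whether the exceptional eigenfunctions of Theorem~\ref{thmbd} can occur under GCC, but the proof shows that they span a space of finite dimension.

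The interior estimate has the following applications.

\begin{corollary}\label{cor}
Let $\omega,T,\ep_0$ be as in Theorem~\ref{thmint} or \ref{thmgen}. The following hold with constants independent of $\ep\in[0,\ep_0]$.

{\rm(1)} Add $a(x)\partial_tu$ to the left side of the first equation of \eqref{Lame}, where $0\le a\in L^\infty$ and $a\ge a_0>0$ on $\omega$. Then $E[u](t)\le Ce^{-ct}E[u](0)$ for $t\ge0$, with $c>0$.

{\rm(2)} Any data of energy $E$ are driven to rest at time $T$ by a force $g_\ep\in L^2((0,T)\times\omega)$ with $\|g_\ep\|^2\le CE$. For fixed data in the energy space of the case $\ep=0$, the forces of least norm satisfy $g_\ep\to g_0$ strongly in $L^2$ as $\ep\to0$.
\end{corollary}

We now outline the proof. A solution of frequency $1/h$ splits into a shear part $S$ and a pressure part $P$. The wave number $k=\ep/h$ of $P$ may tend to $0$, to a positive limit or to infinity. A multiplier which respects the divergence bounds the Cauchy data of both parts in all these regimes. An algebraic computation then shows that, as $\ep\to0$, the shear waves can gain or lose energy only at normal incidence.

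We do not describe this exchange. Instead we collapse all normal directions to a single point of phase space and place the energy of $P$ at that point. Ambrosio's superposition principle then writes the shear energy as an average of rays which may begin and end at normal incidence. Since such rays retrace themselves, GCC observes all of them. So an unobserved solution has no shear part. It follows that $P$ nearly vanishes on the boundary, which at high wave number confines it to chords that are normal to $\dO$ at both ends. These chords are rays, so they are observed too.

The boundary calculus for scalar measures that we use comes from \cite{GL,Miller}. The relevance of the superposition principle to observability is discussed in \cite{BDLR}. Rays that escape mode conversion are central in \cite{LZ,BL}, and the reduction to narrow spectral windows is related to \cite{RTTT}.

\section{Preliminary}

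\subsection{Notations}
We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms of $L^2(\Omega)$ and $L^2(\dO)$, and $H^m_h$ for the semi-classical Sobolev spaces. The letter $I$ denotes a bounded open time interval. Vector fields are always taken in Cartesian components, the dot product is bilinear, and repeated indices are summed.

Fix a smooth function $y$ which is positive in $\Omega$ and equals the signed distance to $\dO$ near $\dO$. Put $n=\nabla y$ and $D_y=-in\cdot\nabla$. For a vector $v$ let $v_\pe=v\cdot n$ and $v_\pa=v-v_\pe n$. For the frequency variable we write $\eta=\xi_\pe$ and $\xi'=\xi_\pa$.

For $\ep>0$ let $A_\ep$ be the Dirichlet realization of $-\Delta-(\ep^{-2}-1)\nabla\dv$ on $L^2(\Omega)^d$. Let $A_0$ be the Stokes operator, on the range of the Leray projector. In both cases
$$A_\ep f=-\Delta f+\nabla\dv f+\nabla p,\qquad \dv f=-\ep^2p,\qquad \textstyle\int_\Omega p=0,$$
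and we call $p$ the pressure of $f$. System \eqref{Lame} is $\partial_t^2u+A_\ep u=0$. The operators $A_\ep$ have compact resolvents and a common positive lower bound. We put $\Lambda=A_\ep^{1/2}$. Note that $\ep^2\|p\|^2\le E[u]$.

For every $m\ge0$ we have, uniformly in $\ep\in[0,1)$,
\begin{equation}\label{ell}
\|f\|_{H^{m+2}}+\|p\|_{H^{m+1}}\le C_m\|A_\ep f\|_{H^m}.
\end{equation}
Indeed, for small $\ep$ the regularity theorem for the Stokes system with prescribed divergence \cite[Theorem IV.6.1]{Galdi} gives \eqref{ell} with an extra term $C_m\ep^2\|p\|_{H^{m+1}}$, which is absorbed. For $\ep$ bounded below, \eqref{ell} is elliptic regularity for the Lam\'e operator.

\begin{lemma}\label{compact}
Let $u_j$ be solutions of bounded energy, with parameters $\ep_j\to\alpha\in[0,1)$. A subsequence converges in $C([0,T];L^2)$, and weakly in $H^1((0,T)\times\Omega)$, to a solution $u$ with parameter $\alpha$. Its data are the weak limits of the data, with the Leray projector applied to the velocity if $\alpha=0$. For $\psi\in C_c^\infty(0,T)$, the fields $\int\psi u_j\,dt$ and their pressures converge weakly in $H^2\times H^1$ to $\int\psi u\,dt$ and its pressure.
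\end{lemma}

\begin{proof}
Use Ascoli's theorem and the bound $\|\dv u_j\|\le C\ep_j$, and pass to the limit against test fields in the form domain of $A_\alpha$. The last assertion follows from \eqref{ell}, since $A_{\ep_j}\int\psi u_j=-\int\psi''u_j$.
\end{proof}

\subsection{Geometric preliminaries}\label{geom}
Let $\Sigma=\ov\Omega\times\mathbb S^{d-1}$ and $H=\xi\cdot\nabla_x$. Near the boundary,
$$Hy=\eta,\qquad H\eta=K:=\nabla^2y(\xi',\xi').$$
The hyperbolic and the strictly diffractive subsets of $\Sigma$ are
$$\mathcal H=\{y=0,\ \eta\ne0\},\qquad \mathcal G^{2,+}=\{y=\eta=0,\ K>0\}.$$
Note that $\cC_\alpha=\{y=0,\ |\xi'|\le\alpha\}\subset\mathcal H$. In boundary normal coordinates $(y,x')$ with dual variables $(\eta,\zeta)$, the pair $(x',\zeta)$ is a smooth function of $(x,\xi')$, and $H(x',\zeta)$ does not depend on $\eta$.

\begin{definition}[{\cite[Section 24.3]{Hor}}]\label{ray}
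A ray is a curve $(x(t),\xi(t))$ in $\Sigma$, continuous except at reflections, which behaves as follows at each time $t_0$.
\begin{enumerate}
\item Over $\Omega$ and at $\mathcal G^{2,+}$, it is an integral curve of $H$ near $t_0$.
\item At $\mathcal H$, it consists near $t_0$ of two integral curves of $H$ joined by the reflection $\eta\mapsto-\eta$.
\item If $y=\eta=0$ and $K\le0$, it is differentiable at $t_0$, with $\dot y=\dot\eta=0$ and $(\dot x',\dot\zeta)=H(x',\zeta)$.
\end{enumerate}
\end{definition}

A segment contained in $\ov\Omega$ is a ray, because $\eta=0$ and $K\ge0$ wherever its interior touches $\dO$. A point $(x,\xi)\in\Sigma$ with $x\in\dO$ is \emph{nondiffractive} if no segment $\{x+\ell\xi:|\ell|<\delta\}$ is contained in $\ov\Omega$.

\subsection{Defect measures}
Let $\hbar\to0$ along a sequence. We pass to subsequences without comment. A bounded sequence $w$ in $L^2(I\times\Omega)$ has a semi-classical measure $\mu\ge0$ on $I\times\R^d\times\R^d$, defined by
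$$\int a\,d\mu=\lim\int_I\big(a(t,x,\hbar D_x)\mathbf 1_\Omega w\,|\,\mathbf 1_\Omega w\big)dt,\qquad a\in C_c^\infty.$$
In the same way a bounded sequence $V$ in $L^2(I\times\dO)^N$ has a nonnegative matrix of measures on $I\times T^*\dO$. We denote its entries by $\langle V_j\ov V_l\rangle$, and extend the bracket linearly to coefficients that are continuous in $(x,\xi')$. We use two standard facts.
\begin{itemize}
\item If a semi-classical differential operator on $\dO$ with principal symbol $q$ maps $V$ to a sequence tending to $0$ in $L^2$, then $qV$ may be replaced by $0$ inside brackets.
\item If $V$ is bounded in $L^2(I;H^1_\hbar(\dO))$ and $\langle|V|^2\rangle=0$ over an open set $O\subset I\times\dO$, then $V\to0$ in $L^2_\loc(O)$.
\end{itemize}

The next lemma is a version of computations in \cite{GL,Miller}. It involves no boundary condition. We prove it in Appendix~\ref{appA}.

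\begin{lemma}\label{green}
Let $\cP=-\hbar^2\Delta-\kappa_\hbar-2ic_\hbar\hbar\partial_t$, with real constants $\kappa_\hbar\to\kappa\ge0$ and $c_\hbar\to c$. Let $w$ be smooth on $\ov I\times\ov\Omega$, with traces $w_0=w|_{\dO}$ and $w_1=\hbar D_yw|_{\dO}$. Assume that $w,\hbar\nabla w$ are bounded in $L^2(I\times\Omega)$, that $w_0,w_1$ are bounded in $L^2(I\times\dO)$, and that $\cP w=o(\hbar)$ and $c_\hbar\hbar\partial_tw=o(1)$ in both spaces. Put
$$r=\kappa-|\xi'|^2,\qquad \sF=\Re\langle w_1\cdot\ov w_0\rangle,\qquad \sN=\tfrac12\langle|w_1|^2+r|w_0|^2\rangle.$$
\begin{enumerate}
\item The measure $\mu$ is carried by $I\times\ov\Omega\times\{|\xi|^2=\kappa\}$, and its projection is the weak limit of $\mathbf 1_\Omega|w|^2dtdx$. The joint measures of $w$ and $\hbar D_xw$ are obtained by replacing $\hbar D_x$ with $\xi$.
\item $\sF=\sN=0$ on $\{r<0\}$. In particular $\sN\ge0$.
\item If $\kappa=1$, then for every smooth $a$ with compact support in time,
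\begin{equation}\label{transport}
\int(c\partial_t+H)a\,d\mu=-\int a_0\,d\sF-\int a_1\,d\sN.
\end{equation}
Here $a_0,a_1$ are the continuous functions on $\{r\ge0\}$ such that $a(t,x,\xi'\pm\sqrt r\,n)=a_0\pm\sqrt r\,a_1$.
\item If $\kappa=1$, then $\mu(I\times\mathcal H)=\mu(I\times\mathcal G^{2,+})=0$.
\end{enumerate}
\end{lemma}

Let $\kappa=1$. By \eqref{transport}, $\mu$ is locally invariant under the free flow
\begin{equation}\label{free}
(t,x,\xi)\mapsto(t+c\ell,\ x+\ell\xi,\ \xi)
\end{equation}
of the whole space, away from the points that project to $\supp\sF\cup\supp\sN$. Since $\mu$ lives over $\ov\Omega$, we get:
\begin{equation}\label{nondiff}
\text{if $\sF=\sN=0$ over $I\times\Gamma$, then $\supp\mu$ has no nondiffractive point over $\Gamma$.}
\end{equation}
Also, if $\mu$ vanishes over a neighborhood of a point of $I\times\dO$, then so does $\sN$. To see this, take $a=\beta(t,x)\eta$ with $\beta\ge0$ in \eqref{transport}.

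\section{A priori information, uniform in $\ep$}

\subsection{Bounds for the traces}
For a smooth real vector field $X$ put
$$L_Xu=(X\cdot\nabla)u-(u\cdot\nabla)X+(\dv X)u.$$
This is the Lie derivative of $u$ viewed as a $(d-1)$-form, and a direct computation gives
\begin{equation}\label{Lie}
\dv L_Xu=\dv(X\dv u).
\end{equation}

\begin{lemma}\label{hidden}
Let $(u,p)$ be smooth, with $\partial_t^2u-\Delta u+(1-\ep^2)\nabla p=g$, $\dv u=-\ep^2p$ and $u|_{\dO}=0$. Then, with $C$ depending only on $\Omega$ and $|I|$,
$$\int_I\big(\|(\partial_\nu u)_\pa\|_\partial^2+\ep^2\|p\|_\partial^2\big)dt\le C\Big(\sup_IE[u]+\int_I\|g\|^2dt\Big).$$
\end{lemma}

\begin{proof}
Take $X=\nu$ on $\dO$. Multiply the equation by $L_X\ov u$, integrate and take real parts. The terms containing $g$ and $\partial_t^2u$ are bounded by the right side, the second after integration by parts in $t$ and $x$. The Laplacian gives $-\frac12\|\partial_\nu u\|_\partial^2+O(E[u])$.

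On the boundary, $\nu\cdot L_Xu=\nu\cdot\partial_\nu u=\dv u=-\ep^2p$. By \eqref{Lie},
$$\Re\int_\Omega\nabla p\cdot L_X\ov u=-\ep^2\|p\|_\partial^2+\ep^2\Re\int_\Omega p\dv(X\ov p)=-\frac{\ep^2}2\|p\|_\partial^2+\frac{\ep^2}2\int_\Omega|p|^2\dv X.$$
Finally $|\partial_\nu u|^2+(1-\ep^2)\ep^2|p|^2=|(\partial_\nu u)_\pa|^2+\ep^2|p|^2$ on $\dO$.
\end{proof}

We also need Rellich's identity. Let $(c^2\partial_t^2-\Delta)w=g$. Let $X(t,x)$ be real, normal to $\dO$ and compactly supported in time. Multiplication by $X\cdot\nabla\ov w$ gives
\begin{multline}\label{rellich}
\iint_{\dO}(X\cdot\nu)\big(|\partial_\nu w|^2-|\nabla_\pa w|^2+c^2|\partial_tw|^2\big)
=\iint_\Omega\big(c^2|\partial_tw|^2-|\nabla w|^2\big)\dv X\\
+2\Re\iint_\Omega\big(\partial_jX_l\,\partial_lw\,\partial_j\ov w-c^2\partial_tw\,\partial_tX\cdot\nabla\ov w-g\,X\cdot\nabla\ov w\big).
\end{multline}

\subsection{The shear part and the pressure part}
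Let $R\ge1$ and $hR\le1/2$. An \emph{$(h,R)$-packet} is a solution $u=e^{-it\Lambda}f$ with $\|f\|=1$, where $f$ lies in the spectral subspace $|\Lambda-h^{-1}|\le R$. We define
$$S=h^2(-\Delta+\nabla\dv)u,\qquad \phi=h^2p,\qquad P=\nabla\phi,\qquad k=\ep/h,\qquad Q=k\phi=\ep hp,$$
and $\theta=ih\partial_t-1$. Then $\theta u=(h\Lambda-1)u$, and
\begin{equation}\label{split}
S+P=h^2A_\ep u=(1+\theta)^2u,\qquad \dv S=0,\qquad (S+P)|_{\dO}=0.
\end{equation}
Taking the curl and the divergence of \eqref{Lame} gives $(\partial_t^2-\Delta)S=0$ and $(\ep^2\partial_t^2-\Delta)\phi=0$. Hence
\begin{equation}\label{eqs}
\begin{gathered}
(-h^2\Delta-1-2\theta)S=\theta^2S,\qquad (-h^2\Delta-\ep^2-2\ep^2\theta)P=\ep^2\theta^2P,\\
(-k^{-2}\Delta-1-2\theta)Q=\theta^2Q\quad\text{if }k>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{tame}
The following hold for every $m$, uniformly in $\ep,h,R$ and the packet.
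\begin{enumerate}
\item $u,S,P$ are bounded in $L^\infty(\R;H^m_h(\Omega))$. The function $Q$ is bounded in $L^\infty(\R;L^2(\Omega))$ and in $L^2(I\times\dO)$.
\item The traces of $hD_yu$, $S$, $hD_yS$, $P$, $hD_yP$ are bounded in $L^2(I;H^m_h(\dO))$.
\item Each application of $\theta$ improves these bounds by a factor $hR$.
\item $\|S\|^2+\|P\|^2=1+O(hR)$ and $\|P\|^2=\|Q\|^2+O(hR)$ in $L^1(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{ell} bounds $u$ and $\nabla\phi$ in $H^m_h$, and $\phi$ in $L^2$. Since $E[u]\le Ch^{-2}$, the bounds for $Q$ follow from the energy and from Lemma~\ref{hidden}. This proves (1). Assertion (3) follows from (1) and (2) by linearity, because $\theta u$ is a multiple of a packet and has norm at most $hR$.

To prove (2), let $X$ be tangent to $\dO$. If $(u,p,g)$ satisfies the hypotheses of Lemma~\ref{hidden}, then by \eqref{Lie} so does
$$\Big(hL_Xu,\quad h\dv(Xp),\quad hL_Xg-h[\Delta,L_X]u+(1-\ep^2)h\big(\nabla\dv(Xp)-L_X\nabla p\big)\Big).$$
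The commutator has order two, and the last expression has order one in $p$. Start from the packet and repeat this operation any fixed number of times. By (1), the source remains $O(h^{-1})$ in every $H^m_h$, and the energy remains $O(h^{-2})$. On the boundary, $\partial_\nu L_Xu-(X\cdot\nabla)\partial_\nu u$ is a smooth matrix times $\partial_\nu u$. So Lemma~\ref{hidden} and induction bound $h\partial_\nu u$, and hence $h\nabla u$, in $L^2(I;H^m_h(\dO))$.

Now let $w$ solve $(\partial_t^2-\Delta)w=0$, with $w$ and $h\partial_tw$ bounded as in (1) and the trace of $w$ bounded as in (2), for all $m$ and $I$. Apply \eqref{rellich} to $(hX_1\cdot\nabla)\cdots(hX_m\cdot\nabla)w$, with tangent fields $X_j$. The source is $O(h^{-1})$, so by induction $h\partial_\nu w$ is bounded as in (2). We use this first for $Z_{ij}=h(\partial_iu_j-\partial_ju_i)$, and then for $S_i=h\partial_jZ_{ij}$. The bounds for $P$ follow from \eqref{split}.

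For (4), the antisymmetry of $Z$ gives $(S|P)=h\int_{\dO}\nu_jZ_{ij}\ov P_i$, which is $O(h)$ in $L^1(I)$. Moreover $S+P=u+O(hR)$ and $(u|P)=-(\dv u|\phi)=\|Q\|^2$.
\end{proof}

\section{Main steps of the proof}\label{steps}

In Sections~\ref{steps}--\ref{secP} we consider a sequence of packets with
\begin{equation}\label{seq}
hR^2\to0,\qquad \ep\to\alpha\in[0,1).
\end{equation}
Multiplication by $e^{it/h}$ changes no measure and turns $\theta$ into $ih\partial_t$. After this multiplication, \eqref{eqs} and Lemma~\ref{tame} show that Lemma~\ref{green} applies to
\begin{itemize}
\item $S$, with $\hbar=h$ and $\kappa=c=1$;
\item $v\cdot P$ for any constant vector $v$, with $\hbar=h$ and $\kappa=c=\alpha^2$;
\item $Q$, if $k\to\infty$, with $\hbar=1/k$, $\kappa=1$ and $c=\alpha$.
\end{itemize}
In the first and third cases we denote the measures by $\mu_S,\sF_S,\sN_S$ and $\mu_Q,\sF_Q,\sN_Q$. We also put $b=(hD_yu)_\pa|_{\dO}$.

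The first step concerns the boundary measures.

\begin{proposition}\label{propbd}
The measure $\sF_S$ is carried by $\{|\xi'|\le\alpha\}$. Let $O\subset I\times\dO$ be open. With convergence in $L^2_\loc(O)$, the following hold.
\begin{enumerate}
\item If $\sN_S=0$ over $O$, then $b\to0$ and $P\to0$.
\item If $b\to0$, then $P_\pe\to0$.
\item If $b\to0$ and $P\to0$, then $\sF_S=\sN_S=0$ over $O$.
\end{enumerate}
\end{proposition}

The second step is the propagation of shear waves. By Lemma~\ref{tame}(4), we can write $\mu_S=dt\otimes\mu_t$ with $\mu_t(\Sigma)\le1$. Choose a smooth $\vartheta\ge0$ which vanishes exactly on $(-\infty,\alpha^2]$, and define
$$\Psi:\Sigma\to\R^{2d+2},\qquad \Psi(x,\xi)=\big(y+\vartheta(|\xi'|^2)\big)\,(1,\ x,\ \xi',\ y\eta).$$
This smooth map has $\Psi^{-1}(0)=\cC_\alpha$. It identifies each point of $\mathcal H$ with its reflection, and it makes no other identification.

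\begin{proposition}\label{propS}
There is a probability measure on Lipschitz paths $\gamma:I\to\Psi(\Sigma)$ under which, for almost every $t$, the law of $\gamma(t)$ is
$$\varrho_t=\Psi_*\mu_t+(1-\mu_t(\Sigma))\delta_0.$$
For almost every path, the restriction of $\gamma$ to any component of $\{\gamma\ne0\}$ is the image of a ray. If an end of the component lies in $I$, the ray ends there at a point of $\cC_\alpha$. The graph of the ray, including such ends, lies in $\supp\mu_S$.
\end{proposition}

The third step deals with pressure waves. We call the sequence \emph{unobserved} if
$$u\to0\ \text{ in }L^2(I\times\omega),\qquad\text{respectively}\qquad b\to0\text{ and }Q\to0\ \text{ in }L^2(I\times\Gamma).$$
In the interior case, interpolation with Lemma~\ref{tame}(1), together with \eqref{split}, gives
\begin{equation}\label{SPomega}
S\to0\quad\text{and}\quad P\to0\quad\text{in }L^2_\loc(I\times\omega).
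\end{equation}

\begin{proposition}\label{propP}
Let the sequence be unobserved.
\begin{enumerate}
\item In the boundary case, $P\to0$ in $L^2_\loc(I\times\Gamma)$.
\item Suppose that every ray of positive length with both ends in $\cC_0$ is observed, and that $P\to0$ in $L^2_\loc(J\times\dO)$ for an open interval $J\subset I$. Then $P\to0$ in $L^2_\loc(J'\times\ov\Omega)$, where $J'=\{t\in J:\dist(t,\partial J)>\alpha D\}$.
\end{enumerate}
\end{proposition}

These three propositions give observability for packets. Let $Bu$ denote $\partial_tu|_\omega$ in the interior case, and $((\partial_\nu u)_\pa,\ep p)|_\Gamma$ in the boundary case. We write $\|Bu\|$ for its $L^2$ norm on $\omega$ or $\Gamma$.

\begin{proposition}\label{propHF}
Assume $\mathrm{GCC}(\alpha_*)$ in time $T_0$, and let $|I|>T_0+2\alpha_*D$. There is a constant $C_0$ with the following property. For every $R\ge1$ there is $h_R>0$ such that
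$$E[u]\le C_0\int_I\|Bu\|^2dt$$
for every $(h,R)$-packet with $h\le h_R$ and $\ep\le\alpha_*+h_R$.
\end{proposition}

\begin{proof}
Suppose not. For each $j$, the constant $C_0=j$ fails for some $R_j$, however small $h_{R_j}$ is chosen. We obtain a sequence that satisfies \eqref{seq} with $\alpha\le\alpha_*$. It is unobserved, because $h^2E[u]\to2$ and $u=ih\partial_tu-\theta u$.

In the interior case, $\supp\mu_S$ has no point over $\omega$, by \eqref{SPomega}. In the boundary case, it has no nondiffractive point over $\Gamma$, by Propositions~\ref{propP}(1) and \ref{propbd}(3) and by \eqref{nondiff}. So none of the rays of Proposition~\ref{propS} is observed.

Let $J=\{t\in I:\dist(t,\partial I)>T_0/2\}$, and suppose that a component of $\{\gamma\ne0\}$ meets $J$. If it has no end in $I$, it contains a ray of length $T_0$, which contradicts (a). If it has exactly one end in $I$, it is longer than $T_0/2$, which contradicts (b). If it has both ends in $I$, we contradict (c). Thus almost every path equals $0$ on $J$.

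Over $J$, the measure $\mu_S$ is therefore carried by $\cC_\alpha\subset\mathcal H$, and it vanishes by Lemma~\ref{green}(4). Consequently $S\to0$ in $L^2_\loc(J\times\ov\Omega)$, and $\sN_S=0$ over $J\times\dO$. By Proposition~\ref{propbd}(1), $P\to0$ in $L^2_\loc(J\times\dO)$. By Proposition~\ref{propP}(2), $P\to0$ in $L^2_\loc(J'\times\ov\Omega)$. The interval $J'$ is not empty, so this contradicts $\|S\|^2+\|P\|^2\to1$.
\end{proof}

\section{Near the boundary}

\begin{proof}[Proof of Proposition~\ref{propbd}]
Let $s,\sigma,\pi$ be the traces of $S$, $hD_yS$, $hD_yP$. The trace of $P$ is $-s$. We work with the joint measure of $(s,\sigma,\pi,b)$ at scale $h$, and put $r=1-|\xi'|^2$.

On $\dO$, the operator $hD_x$ is the sum of $n\,hD_y$ and a tangential operator with symbol $\xi'$. By \eqref{eqs}, the trace of $(hD_y)^2S$ may be replaced by $rs$ inside brackets. Hence the equation $\dv S=0$ and its normal derivative give, inside brackets,
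\begin{equation}\label{rel1}
\sigma_\pe=-\xi'\cdot s,\qquad \xi'\cdot\sigma=-rs_\pe.
\end{equation}
Since $P$ is a gradient, $n\wedge\pi=\xi'\wedge s$. Equivalently,
\begin{equation}\label{rel2}
\pi_\pa=-s_\pe\xi',\qquad |\xi'|^2s_\pa=(\xi'\cdot s)\xi'.
\end{equation}
By \eqref{split} we have $b=\sigma_\pa+\pi_\pa$, and so
\begin{equation}\label{rel3}
\sigma_\pa=b+s_\pe\xi',\qquad s_\pe=-\xi'\cdot b.
\end{equation}
All these traces are bounded in $L^2(I;H^1_h(\dO))$. Thus (2) follows from \eqref{rel3}, and (3) follows from \eqref{rel1} and \eqref{rel3}.

The same relations give
$$|\sigma_\pa|^2=|b|^2+(|\xi'|^2-2)|s_\pe|^2,\qquad |\sigma_\pe|^2=|\xi'|^2|s_\pa|^2,$$
$$|\xi'|^2\sigma\cdot\ov s=-rs_\pe\,\ov{\xi'\cdot s}-|\xi'|^2(\xi'\cdot s)\ov s_\pe.$$
Therefore
\begin{equation}\label{FN}
|\xi'|^2\sF_S=-\Re\langle s_\pe\,\ov{\xi'\cdot s}\rangle,\qquad 2\sN_S=\langle|b|^2+|s_\pa|^2-|s_\pe|^2\rangle.
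\end{equation}

Now apply Lemma~\ref{green}(2) to $v\cdot P$ with $v\in\R^d$. On $\{|\xi'|>\alpha\}$ we get
$$\Re\langle(v\cdot\pi)\,\ov{v\cdot s}\rangle=0,\qquad \langle|v\cdot\pi|^2\rangle=(|\xi'|^2-\alpha^2)\langle|v\cdot s|^2\rangle.$$
These are identities between quadratic forms in $v$ whose coefficients are measures. We may therefore substitute $v=\xi'$. By \eqref{rel2},
\begin{equation}\label{rel4}
\Re\langle s_\pe\,\ov{\xi'\cdot s}\rangle=0,\qquad |\xi'|^2\langle|s_\pe|^2\rangle=(|\xi'|^2-\alpha^2)\langle|s_\pa|^2\rangle\qquad\text{on }\{|\xi'|>\alpha\}.
\end{equation}
With \eqref{FN}, this shows that $\sF_S=0$ and $2\sN_S\ge\langle|b|^2\rangle$ on $\{|\xi'|>\alpha\}$.

It remains to prove (1). Let $\sN_S=0$ over $O$. On $\{|\xi'|>\alpha\}$ the measure of $b$ vanishes. Then so does that of $s_\pe$ by \eqref{rel3}, and that of $s_\pa$ by \eqref{rel4}. On $\{|\xi'|<1\}$ the measures of $s$ and $\sigma$ vanish by the definition of $\sN_S$, and then so does that of $b$. These two sets cover $T^*\dO$.
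\end{proof}

\section{Propagation of the shear waves}

We use the superposition principle in the following form \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. \emph{Let $\varrho_t$, $t\in I$, be a Borel family of probability measures on $\R^N$ with $\partial_t\varrho+\dv(V\varrho)=0$, where $V$ is a bounded Borel vector field. Then there is a probability measure on Lipschitz paths with $\dot\gamma=V(\gamma)$ almost everywhere, under which $\gamma(t)$ has law $\varrho_t$ for almost every $t$.}

\begin{proof}[Proof of Proposition~\ref{propS}]
\emph{Step 1: the paths.} The map $\Psi$ is injective on $\Sigma\setminus\mathcal H$. Define $V(\Psi(\rho))=H\Psi(\rho)$ for $\rho\in\Sigma\setminus\mathcal H$, and $V=0$ elsewhere. For $G\in C_c^\infty(I\times\R^{2d+2})$, take $a=G(t,\Psi)-G(t,0)$ in \eqref{transport}. On the boundary $\Psi$ does not depend on $\eta$, so $a_1=0$. Also $a_0=0$ on $\{|\xi'|\le\alpha\}$, which carries $\sF_S$. Thus $\int(\partial_t+H)a\,d\mu_S=0$. Since $\mu_S(I\times\mathcal H)=0$, this says that
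$$\int_I\int(\partial_tG+V\cdot\nabla G)\,d\varrho_t\,dt=\int_I\partial_tG(t,0)\,dt=0.$$
The superposition principle now provides the measure on paths.

By Fubini's theorem and Lemma~\ref{green}(4), almost every path spends zero time in $\Psi(\mathcal H\cup\mathcal G^{2,+})\setminus\{0\}$. By continuity, its whole graph lies in the support of $dt\otimes\varrho_t$. Away from $0$, that support is the image of $\supp\mu_S$.

Fix such a path and a component of $\{\gamma\ne0\}$. There $x,\xi',y\eta$ are locally Lipschitz functions of $t$, and their derivatives are given by $H$ almost everywhere. So the curve is an integral curve of $H$ while $y>0$. Near the boundary, $(x',\zeta)$ is $C^1$ with derivative $H(x',\zeta)$. Moreover $y$, $K$ and $r=1-|\xi'|^2=\eta^2$ are locally Lipschitz, with
\begin{equation}\label{ode}
\dot y=\eta,\qquad \dot r=2K\eta\qquad\text{almost everywhere.}
\end{equation}
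In particular $\eta=0$ almost everywhere on $\{y=0\}$. We now check Definition~\ref{ray} at a time $t_0$ with $y(t_0)=0$.

\emph{Step 2: near $\mathcal H$.} Consider an interval on which $r>0$ and $y$ is small. On each component of $\{y>0\}$ the function $y$ is strictly monotone, so it cannot vanish at both ends. Hence $\{y=0\}$ is connected. It has measure zero because $\eta\ne0$, so it is at most one point. If $r(t_0)>0$, the curve therefore has an isolated reflection at $t_0$.

The same argument applies near an end of the component of $\{\gamma\ne0\}$ that lies in $I$. Indeed, there $y\to0$ and $\liminf r\ge1-\alpha^2$. So the curve ends with a straight segment that reaches $\cC_\alpha$.

\emph{Step 3: near $\mathcal G^{2,+}$.} Here $\ddot y=K>0$ on each component of $\{y>0\}$, so again $y$ cannot vanish at both ends. Thus $\{y=0\}$ is connected near $t_0$. It has measure zero, because the path spends zero time in $\mathcal G^{2,+}$. So it equals $\{t_0\}$. Since $\eta\to0$ from both sides, the curve is straight near $t_0$.

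\emph{Step 4: the other glancing points.} Let $r(t_0)=0$. If $K(t_0)=0$, then \eqref{ode} gives $|\eta(t)|\le|\int_{t_0}^t|K||=o(|t-t_0|)$. So $\dot y=\dot\eta=0$ at $t_0$. If $K(t_0)<0$, put $z=r-2Ky$. Near $t_0$ we have $0\le y\le Cz$ and $|\dot z|=2|\dot K|y\le Cz$. By Gronwall's lemma $z=0$, so $y=\eta=0$ near $t_0$.

The curve is therefore a ray. Its points in $\mathcal H$ are limits of its interior points, so they also lie in $\supp\mu_S$.
\end{proof}

\section{The pressure waves}\label{secP}

Apply \eqref{rellich} to $\phi$ with $c=\ep$. Since $\ep\partial_t\phi=-i(1+\theta)Q$, we get
\begin{multline}\label{rellichP}
\iint_{\dO}(X\cdot\nu)\big(|P_\pe|^2-|P_\pa|^2+|Q|^2\big)=\iint_\Omega\big(|Q|^2-|P|^2\big)\dv X\\
+2\Re\iint_\Omega\big(\partial_jX_l\,P_l\ov P_j+i\ep Q\,\partial_tX\cdot\ov P\big)+o(1).
\end{multline}

\begin{proof}[Proof of Proposition~\ref{propP}]
In the boundary case, $Q$ and $P_\pe$ tend to $0$ in $L^2_\loc(I\times\Gamma)$, by Proposition~\ref{propbd}(2). So (1) follows if the right side of \eqref{rellichP} tends to $0$ whenever $X|_{\dO}$ has compact support in $I\times\Gamma$. We may assume that $k\to k_0\in[0,\infty]$.

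\emph{Case 1: $k_0<\infty$.} We claim that $Q\to0$ in $L^2_\loc(I\times\ov\Omega)$. By Lemma~\ref{tame}(4) the same then holds for $P$, and both assertions follow. If $k_0=0$, the claim holds because $\|Q\|=k\|\phi\|\le Ck$.

Let $k_0>0$. In the interior case fix a ball $\omega'\Subset\omega\cap\Omega$, and put $M(q)=\|\nabla q\|_{L^2(\omega')}$. In the boundary case fix a nonempty open $\Gamma'\Subset\Gamma$, and put $M(q)=\|q\|_{L^2(\Gamma')}+\|\partial_\nu q\|_{L^2(\Gamma')}$. For each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{ehrling}
\|q\|\le\delta\|q\|_{H^1}+C_\delta\big(\|(\Delta+k_0^2)q\|+M(q)\big),\qquad q\in H^2(\Omega).
\end{equation}
Otherwise, compactness yields $q\in H^1$ with $\|q\|=1$ and $(\Delta+k_0^2)q=0$. In the interior case $q$ is constant on $\omega'$, and hence zero there. In the boundary case Green's formula shows that its extension by zero across $\Gamma'$ is still a solution. In both cases $q=0$ by analyticity, a contradiction.

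We apply \eqref{ehrling} to $Q(t)$ and integrate in time. Now $\nabla Q=kP$ is bounded, $(\Delta+k_0^2)Q\to0$ by \eqref{eqs}, and $M(Q)\to0$ in $L^2_\loc(I)$. The claim follows.

\emph{Case 2: $k_0=\infty$.} Here $P=k^{-1}\nabla Q$. By Lemma~\ref{green}(1), the matrix measure of $P$ at scale $1/k$ is $(\xi\otimes\xi)\mu_Q$, whose trace is $\mu_Q$. Since $\|P\|^2-\|Q\|^2\to0$, no mass of $P$ is lost at infinite frequency. So the right side of \eqref{rellichP} tends to
$$2\int(\alpha\partial_t+H)(X\cdot\xi)\,d\mu_Q.$$
In the boundary case both Cauchy data of $Q$ tend to $0$ on $\Gamma$, so $\sF_Q=\sN_Q=0$ over $I\times\Gamma$. By \eqref{transport} the limit is zero, which proves (1).

For (2), note that $\supp\mu_Q$ has no point over $\omega$ in the interior case, by \eqref{SPomega}. In the boundary case it has no nondiffractive point over $\Gamma$, by \eqref{nondiff}. By hypothesis $k^{-1}\nabla Q\to0$ on $J\times\dO$. Over $J$, therefore, $\sF_Q=0$ and $\sN_Q$ is carried by $\{\xi'=0\}$. Thus, over $J$ and away from $\cC_0$, the measure $\mu_Q$ is locally invariant under \eqref{free} with $c=\alpha$.

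Suppose that $\mu_Q$ does not vanish over $J'$. By Lemma~\ref{green}(4), its support contains a point $(t,x,\xi)$ with $t\in J'$ and $(x,\xi)\notin\cC_0$. Let $[\ell_-,\ell_+]$ be the component of $0$ in
$$\{\ell:(t+\alpha\ell,\ x+\ell\xi,\ \xi)\in\supp\mu_Q\}.$$
All these $\ell$ satisfy $|\ell|\le D$, so the times $t+\alpha\ell$ stay in a compact subset of $J$. By local invariance, $\ell_-<0<\ell_+$ and $(x+\ell_\pm\xi,\xi)\in\cC_0$. The segment between these two points is a ray with both ends in $\cC_0$, and it is not observed. This contradicts the hypothesis. Hence $Q$, and with it $P$, tends to $0$ in $L^2_\loc(J'\times\ov\Omega)$.
\end{proof}

\section{From packets to all solutions}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
\emph{Step 1: observability with a compact remainder.} We show that there are $\ep_1>\alpha_*$ and $C$ such that, for $\ep\le\ep_1$,
\begin{equation}\label{weak}
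E[u]\le C\int_0^T\|Bu\|^2dt+C\int_0^T\|u\|^2dt.
\end{equation}
By Lemma~\ref{hidden}, the integral of $\|Bu\|^2$ over any interval of length $T$ is at most $C_1E[u]$, uniformly in $\ep$. So we may take $u$ to be a finite sum of modes $e^{i\tau t}f_\tau$. These modes are orthogonal for the energy.

Choose $I=(\delta,T-\delta)$ with $|I|>T_0+2\alpha_*D$. Choose a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let $\check\chi$ be its inverse Fourier transform. For $\tau_0\in\R$ put
$$u_{\tau_0}(t)=R^{-1/2}\sum_\tau\chi\Big(\frac{\tau-\tau_0}R\Big)e^{i\tau t}f_\tau=R^{1/2}\int e^{i\tau_0t'}\check\chi(Rt')\,u(t-t')\,dt'.$$
Then $\int E[u_{\tau_0}]\,d\tau_0=E[u]$. The kernel $W_R(t')=2\pi R|\check\chi(Rt')|^2$ has integral one. Plancherel's formula in $\tau_0$ gives
\begin{align*}
\int_\R\int_I\|Bu_{\tau_0}\|^2dt\,d\tau_0&=\int_\R W_R(t')\int_I\|Bu(t-t')\|^2dt\,dt'\\
&\le\int_0^T\|Bu\|^2dt+C_1E[u]\int_{|t'|\ge\delta}W_R.
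\end{align*}
The constant $C_0$ of Proposition~\ref{propHF} does not depend on $R$. So we can fix $R$ with $C_0C_1\int_{|t'|\ge\delta}W_R\le1/2$.

For $|\tau_0|\ge\tau_1:=\max(2R,1/h_R)$, either $u_{\tau_0}$ or its conjugate is a multiple of a packet, and Proposition~\ref{propHF} applies to it. The other values of $\tau_0$ involve only modes with $|\tau|\le\tau_1+R$. The energy of these modes is at most $C\int_0^T\|u\|^2dt$, because $|\tau|$ is also bounded below uniformly in $\ep$. Integration in $\tau_0$ proves \eqref{weak}.

\emph{Step 2: invisible solutions.} Fix $\ep=\alpha\le\alpha_*$. We follow the argument of \cite{BLR}. Let $\mathcal N$ be the space of solutions of finite energy with $Bu=0$ on $(0,T)$. By \eqref{weak} it has finite dimension. Apply \eqref{weak}, with a slightly smaller $T$, to difference quotients in time. This shows that $\partial_t$ maps $\mathcal N$ to itself.

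When we prove \eqref{obsbd}, we replace $\mathcal N$ by its subspace on which $p(t)$ is constant on $\Gamma$. This subspace is again invariant under $\partial_t$. If the space is not trivial, it contains a solution $e^{i\tau t}f$, where $\tau\ne0$ and $f$ is an eigenfunction of $A_\alpha$ with pressure $p$. Solutions of the eigenvalue equations are analytic, since $(\Delta+\alpha^2\tau^2)p=0$ and $(\Delta+\tau^2)f=(1-\alpha^2)\nabla p$.

In the interior case $f$ vanishes on $\omega$, so $f=0$. In the boundary case $\partial_\nu f=0$ on $\Gamma$. If $\alpha>0$, we also have $p=0$ on $\Gamma$. If $\alpha=0$ and we are proving \eqref{obsbd}, the same holds after subtracting a constant from $p$. The extension of $(f,p)$ by zero across $\Gamma$ then solves the same equations, so $f=0$. If $\alpha=0$ and we are proving \eqref{obsbd2}, then $f=0$ by hypothesis. That hypothesis is plainly necessary for \eqref{obsbd2} at $\ep=0$. In every case the space is trivial.

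\emph{Step 3: uniformity.} Suppose that the desired inequality fails for all $\ep_0>\alpha_*$ and $C$. Then there are solutions $u_j$ of energy one, with parameters $\ep_j\to\alpha\le\alpha_*$, for which its right side tends to $0$. By Lemma~\ref{compact} and the trace theorem, their limit belongs to the space of Step 2. Hence $u_j\to0$ in $C([0,T];L^2)$. This contradicts \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) We use the argument of \cite{Haraux}. Let $z$ be the damped solution, and let $u$ be the free solution with the same data. The energy estimate gives $\sup_{[0,T]}\|\partial_t(z-u)\|\le\int_0^T\|a\partial_tz\|dt$. With \eqref{obsint},
$$E[z](0)\le C\int_0^T\!\!\int_\Omega a|\partial_tz|^2=\frac C2\big(E[z](0)-E[z](T)\big).$$
Iteration gives the decay.

(2) Let $(\cdot|\cdot)_E$ be the energy inner product, and let $Y$ be the data. A force $g$ drives $Y$ to rest if and only if
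\begin{equation}\label{HUM}
\int_0^T\!\!\int_\omega g\cdot\partial_t\ov v=-\big(Y\,|\,(v,\partial_tv)(0)\big)_E\quad\text{for every free solution }v.
\end{equation}
By \eqref{obsint} and the Riesz theorem, exactly one such force has the form $g_\ep=\partial_tu_\ep|_\omega$ with $u_\ep$ free. It is the force of least norm, and $\|g_\ep\|^2+E[u_\ep]\le CE$.

Now let $Y$ and the data of $v=v_\ep$ be fixed in the energy space of the case $\ep=0$. By Lemma~\ref{compact}, $v_\ep$ converges weakly to $v_0$. The energies are equal, so $\partial_tv_\ep$ converges strongly in $L^2((0,T)\times\Omega)$. Passing to the limit in \eqref{HUM} shows that every weak limit of $u_\ep$ is $u_0$. Taking $v=u_\ep$ in \eqref{HUM} then gives $\|g_\ep\|\to\|g_0\|$, so the convergence is strong.
\end{proof}

\appendix

\section{Proof of Lemma \ref{green}}\label{appA}

(1) When $\hbar D_x$ or $\hbar^2\Delta$ is commuted with $\mathbf 1_\Omega$, the error consists of layers $\hbar g\,\delta_{\dO}$ and their semi-classical derivatives, with $g$ bounded in $L^2(I\times\dO)$. After a compactly supported cut-off in $\xi$, such terms are $O(\hbar^{1/2})$ in $L^2$. This gives the support of $\mu$ and the joint measures. Multiplication by $\mathbf 1_\Omega$ is bounded on $H^{1/4}$, so $\mathbf 1_\Omega w$ is bounded in $L^2(I;H^{1/4}_\hbar(\R^d))$. Hence no mass is lost at infinite frequency.

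(2) and (3). In a collar of the boundary let $A=A_0+A_1\hbar D_y$, where $A_j$ are tangential operators with scalar symbols $a_j(t,y,x',\zeta)\in C_c^\infty$. Put $a=a_0+a_1\eta$. With inner products over $I\times\Omega$ and $I\times\dO$, Green's formula gives
$$\frac i\hbar([\cP,A]w|w)=\frac i\hbar\big((Aw|\cP w)-(A\cP w|w)\big)-(\hbar D_yAw|w_0)_\partial-(Aw|w_1)_\partial.$$
The first term on the right is $o(1)$, after one integration by parts in $(A\cP w|w)$.

Let $\Delta'$ be the Laplacian of the level sets of $y$. The equation gives, in the collar and on the boundary,
\begin{equation}\label{normal}
(\hbar D_y)^2w=(\kappa+\hbar^2\Delta')w+o_{L^2}(1).
\end{equation}
So the two boundary terms together tend to $-2\int a_0\,d\sF-2\int a_1\,d\sN$.

The operator $\frac i\hbar[\cP,A]$ has the form $\sum_{j\le2}C_j(\hbar D_y)^j$. The $C_j$ are tangential, with rapidly decreasing symbols, and their principal symbols satisfy $\sum c_j\eta^j=2(c\partial_t+H)a$. We remove $(\hbar D_y)^2$ by \eqref{normal}, which agrees with the relation $\eta^2=r$ on $\supp\mu$. Since $\mathbf 1_\Omega w$ loses no mass at infinite frequency, (1) shows that the left side tends to $2\int(c\partial_t+H)a\,d\mu$. This proves \eqref{transport} for these symbols and any $\kappa$. If the $a_j$ are supported in $\{r<0\}$, the left side vanishes, and (2) follows.

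Let $\kappa=1$. For symbols supported over $\Omega$, the same commutator has no boundary terms. For a general $a$ in the collar, Whitney's theorem on even functions writes the even and odd parts in $\eta$ in terms of smooth functions of $\eta^2$. Replacing $\eta^2$ by $r$ gives $a=a_0+a_1\eta$ on $\{|\xi|=1\}$. The field $H$ is tangent to this set, so (3) follows.

(4) Let $\psi\in C_c^\infty(\R)$ be odd, nonnegative on $\R_+$, and equal to the identity near $0$. First take $a=\delta\psi(y/\delta)\eta\beta(t)$, which vanishes on the boundary. Then $(c\partial_t+H)a=\psi'(y/\delta)\eta^2\beta+O(\delta)$. Letting $\delta\to0$ gives $\int_{y=0}\eta^2\beta\,d\mu=0$.

Next take $a=\delta\psi(\eta/\delta)\psi'(y/\delta)\beta(t,x,\xi')$, with $\beta\ge0$ supported in $\{K>0\}$. On the boundary $a_0=0$ and $a_1\ge0$, so the right side of \eqref{transport} is nonpositive. Also $(c\partial_t+H)a=\psi'(\eta/\delta)\psi'(y/\delta)K\beta+O(\delta)$. Hence $\int_{y=\eta=0}K\beta\,d\mu\le0$. \qed

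\section{Proof of Theorem \ref{thmsharp}}

(1) Let $(x_0,\xi_0)$ be the initial point of the ray. Normal incidence at a given reflection is a condition of codimension $d-1$ on the initial point. After a small perturbation there is therefore no normal incidence. Choose an interval $I\supset[0,T]$ and $a\in C_c^\infty(\Omega)$ with $\|a\|=1$, supported near $x_0$, so that the rays from $\supp a\times\{\xi_0\}$ have the same properties on $\ov I$.

Take a unit vector $v\perp\xi_0$, and put
$$f=\big(v(\xi_0\cdot hD_x)-\xi_0(v\cdot hD_x)\big)\big(ae^{ix\cdot\xi_0/h}\big)=ae^{ix\cdot\xi_0/h}v+O(h).$$
This field is divergence free, so $A_\ep f=-\Delta f$ for every $\ep$. Thus
$$\|(\Lambda-h^{-1})f\|\le h\|(A_\ep-h^{-2})f\|\le C.$$
Given any sequence $\ep\to0$, possibly identically zero, choose $R\to\infty$ and $h$ with $hR^2\to0$. Project $f$ onto $|\Lambda-h^{-1}|\le R$ and normalize. The resulting packets satisfy $\|e^{it/h}u(t)-f\|\le C|t|+o(1)$.

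Here $\alpha=0$, so the measure of $P$ at scale $h$ is carried by $\{\xi=0\}$. For $q\in C_c^\infty(\Omega\times(\R^d\setminus0))$ and almost every $t$, it follows that
$$\Big|\int q\,d\mu_t-\int q(x,\xi_0)|a|^2dx\Big|\le C_q|t|.$$
So in Proposition~\ref{propS} the law of $\gamma(0)$ is $\Psi_*(|a|^2dx\otimes\delta_{\xi_0})$. Almost every path then follows one of the rays above throughout $I$. Hence $\mu_t$ has mass one, and it vanishes near $\ov\omega$, respectively $\ov\Gamma$. By Lemma~\ref{tame}(4), $P$ and $Q$ tend to $0$ in $L^2_\loc(I\times\ov\Omega)$.

In the interior case we conclude that $h\partial_tu\to0$ in $L^2((0,T)\times\omega)$. In the boundary case $\sN_S=0$ near $\ov\Gamma$. So $b$ and the trace of $P$ tend to $0$ there, by Proposition~\ref{propbd}(1), and so does the trace of $Q$, by \eqref{rellichP}. In both cases $h^2\int_0^T\|Bu\|^2dt\to0$, while $h^2E[u]\to2$.

(2) We close up an orbit using the classical angle of total mode conversion. Write $x=(x_1,x_2,x'')$. Let $\mathcal R$ be the perimeter of the rectangle with vertices $(\pm\frac12,\pm\frac1{2\ep},0)$. These vertices lie on the four faces of $\mathcal D=\{|x_1|+\ep|x_2|<1\}$. By truncating in $x''$ and rounding the edges, we obtain a smooth bounded convex $\Omega\subset\mathcal D$ that coincides with $\mathcal D$ near $\mathcal R$. Put $\omega=\{x\in\ov\Omega:\dist(x,\mathcal R)>\delta\}$.

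For small $\delta$, the region $\omega$ satisfies GCC in time $2/\ep$. If not, we let $\delta\to0$. Near $\mathcal R$ the boundary consists of four disjoint flat pieces, so a limit of unobserved rays is a billiard trajectory of length $2/\ep$ contained in $\mathcal R$. The sides have lengths $1$ and $1/\ep$, so this trajectory is reflected at a vertex. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. Their reflections in a face are proportional to $(\ep^2-1,\pm2\ep)$ and $(\pm2\ep,1-\ep^2)$. Neither is parallel to a side, which is a contradiction.

Choose $g\in C_c^\infty(\R)$ supported near $1/2$, and $\chi\in C_c^\infty(\R^{d-2})$ supported near $0$, both nonzero. If $d=2$, take $\chi=1$. Put $a_S=g(1-\ep|x_2|)\chi(x'')$ and $a_P=g(|x_1|)\chi(x'')$. If the supports of $g$ and $\chi$ are small, those of $a_S$ and $a_P$ do not meet $\omega$. For $1/h\in2\pi\mathbb N$ define
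$$f^0=h(\mathbf e_2\partial_1-\mathbf e_1\partial_2)\big(a_S\sin(x_1/h)\big)-\frac h\ep\nabla\big(a_P\sin(\ep x_2/h)\big).$$
The first term is divergence free, the second is a gradient, and $\partial_1a_S=\partial_2a_P=0$. So the differential operator $h^2A_\ep-1$ maps $f^0$ to $O(h^2)$. Moreover
$$f^0=\big(a_S\cos(x_1/h)-a_P\cos(\ep x_2/h)\big)\mathbf e_2+hf^1,$$
where $f^1$ and its semi-classical derivatives are bounded. The leading term vanishes on $\dO$, because $|x_1|=1-\ep|x_2|$ on the faces.

Let $\psi\in C_c^\infty(\R)$ with $\psi(0)=1$, and put $f=f^0-h\psi(y/h)f^1$. Then $f$ vanishes on $\dO$ and on $\omega$, and
$$\|f\|\ge c>0,\qquad \|(h^2A_\ep-1)f\|=O(h^{3/2}).$$
The function $he^{-it/h}f$ has energy bounded below, and it solves the Lam\'e system with a source of size $O(h^{1/2})$. The exact solution with the same data therefore satisfies $\int_0^T\!\int_\omega|\partial_tu|^2=O(h)$ for every fixed $T$. \qed

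\begin{thebibliography}{99}

\bibitem{AK} F.~Alabau and V.~Komornik, Boundary observability, controllability, and stabilization of linear elastodynamic systems, \emph{SIAM J. Control Optim.} 37 (1999), 521--542.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BMT} C.~Bardos, T.~Masrour and F.~Tatout, Observation and control of elastic waves, in \emph{Singularities and Oscillations}, IMA Vol. Math. Appl., Springer, 1997, 1--16.

\bibitem{BDLR} N.~Burq, B.~Dehman and J.~Le Rousseau, Measure and continuous vector field at a boundary, I: propagation equation and wave observability; II: geodesics and support propagation, 2024. Part II is arXiv:2407.02259.

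\bibitem{BL} N.~Burq and G.~Lebeau, Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 817--870.

\bibitem{Chaves} F.~W.~Chaves-Silva, A hyperbolic system and the cost of null controllability for the Stokes system, arXiv:1306.5217.

\bibitem{CS} F.~W.~Chaves-Silva and C.~Sun, On the stabilization of a hyperbolic Stokes system under geometric control condition, arXiv:1711.04301.

\bibitem{DR} B.~Dehman and J.-P.~Raymond, Exact controllability for the Lam\'e system, \emph{Math. Control Relat. Fields} 5 (2015), 743--760.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GL} P.~G\'erard and \'E.~Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, \emph{Duke Math. J.} 71 (1993), 559--607.

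\bibitem{Haraux} A.~Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, \emph{Portugal. Math.} 46 (1989), 245--258.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{LZ} G.~Lebeau and E.~Zuazua, Decay rates for the three-dimensional linear system of thermoelasticity, \emph{Arch. Ration. Mech. Anal.} 148 (1999), 179--231.

\bibitem{Lions88} J.-L.~Lions, \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{Lions92} J.-L.~Lions, On some hyperbolic equations with a pressure term, in \emph{Partial Differential Equations and Related Subjects}, Pitman Res. Notes Math. Ser. 269, Longman, 1992, 196--208.

\bibitem{MS} R.~B.~Melrose and J.~Sj\"ostrand, Singularities of boundary value problems I, \emph{Comm. Pure Appl. Math.} 31 (1978), 593--617.

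\bibitem{Miller} L.~Miller, Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary, \emph{J. Math. Pures Appl.} 79 (2000), 227--269.

\bibitem{RTTT} K.~Ramdani, T.~Takahashi, G.~Tenenbaum and M.~Tucsnak, A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator, \emph{J. Funct. Anal.} 226 (2005), 193--229.

\bibitem{Sun} C.~Sun, Semi-classical propagation of singularities for the Stokes system, arXiv preprint, October 2017.

\end{thebibliography}

\end{document}
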